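\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hd}{\mathcal{H}^{n-1}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\im}{\mathrm{i}}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[The Allen--Cahn equation with Neumann conditions]
{A short proof of convergence for the Allen--Cahn equation with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mizuno and Tonegawa that the energy
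measures of the Neumann problem for the Allen--Cahn equation converge to a
Brakke flow with a generalized right angle condition. The analysis is done at a
fixed time and treats interior and boundary points alike. It works in every
bounded smooth domain and gives integer multiplicity on the boundary as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded smooth domain with outer unit normal $\nu$,
and let $W$ be a double well potential with wells at $\pm1$. This paper is about
the limit $\e\to0$ in the problem
\begin{equation}\label{AC}
\left\{
\begin{array}{ll}
\partial_tu^\e=\Delta u^\e-\e^{-2}W'(u^\e)&\text{in }\Omega\times(0,\infty),\\
\nabla u^\e\cdot\nu=0&\text{on }\partial\Omega\times(0,\infty),\\
u^\e(\cdot,0)=u^\e_0&\text{in }\Omega.
\end{array}\right.
\end{equation}
The total mass of the energy measure
\begin{equation}\label{defmu}
d\mu_t^\e:=\Big(\frac\e2|\nabla u^\e(x,t)|^2+\frac{W(u^\e(x,t))}{\e}\Big)\,dx
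\end{equation}
decreases in time. If it is bounded independently of $\e$, the measure should
concentrate on a hypersurface which moves by mean curvature and meets
$\partial\Omega$ orthogonally.

In the whole space, Ilmanen \cite{Ilm} proved that the limit is a mean curvature
flow in the sense of Brakke \cite{Bra}. Soner \cite{Son} removed a restriction
on the initial data, and Tonegawa \cite{Ton} proved that the multiplicity is an
integer up to a constant factor. A different proof is due to Sato \cite{Sat},
who applied at almost every time a static compactness theorem of R\"oger and
Sch\"atzle \cite{RS}, valid for $n=2,3$. Freguglia and Inversi \cite{FI} have
recently extended that theorem, for the quartic potential, to all dimensions,
and they note that Sato's argument extends with it. These are interior results.
They give no information on the energy which accumulates on $\partial\Omega$.

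For \eqref{AC} in a strictly convex domain, Mizuno and Tonegawa \cite{MT,MTe}
proved convergence to a Brakke flow up to the boundary. Their proof uses a
monotonicity formula for a reflected backward heat kernel, a maximum principle
for the discrepancy, a clearing-out lemma and forward density bounds in
space-time. It quotes \cite{TT} for the size of the support and \cite{Ton,TT}
for interior integrality. Kagaya \cite{Kag} adapted this method to non-convex
domains under further hypotheses on the initial data, and left integrality on
$\partial\Omega$ open. For critical points, integrality up to the boundary was
proved by Li, Parise and Sarnataro \cite{LPS}.

We prove the full theorem of \cite{MT} without any of these ingredients. We
extend the energy density by zero outside $\Omega$. The boundary then contributes
one more term of bounded mass to the divergence of the stress tensor, and it is
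never reflected or flattened. The proof has three steps, all at a fixed time.
\begin{enumerate}
\item Two integrations by parts bound the positive part of the discrepancy by
$C\e^{1/3}$ in $L^1(\Omega)$.
\item At most points, the error terms of the elementary monotonicity formula are
controlled at all scales by a maximal function. One integration then gives both
a lower density bound and the vanishing of the discrepancy.
\item One inequality for functions of a single variable shows that the energy on
lines normal to the interface is close to an integer multiple of the surface
tension.
\end{enumerate}
The first two steps replace Sections 3, 4 and 6 of \cite{MT}. The third replaces
the integrality theorem quoted there. Apart from the existence theory for
\eqref{AC}, we use only textbook results; the substantial ones are stated in
Section~\ref{ss:var}. Convexity is not needed, and integrality is obtained on
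all of $\Ob$.

The closest earlier work is \cite{FI}. Our plan agrees with the one outlined in
its introduction for the interior problem: a rate for the positive discrepancy
(there the better rate $O(\e)$), monotonicity with error terms, Allard's
rectifiability theorem, and slicing. We claim no priority for this plan or for
interior versions of the estimates. The contribution here is a short execution
which includes the boundary and general $W$; it rests on
Proposition~\ref{prop:plus}, Lemma~\ref{lem:good} and Lemma~\ref{lem:1d}. The
pointwise computation in step (1) is a divergence form of Modica's \cite{Mod},
and the estimate without a rate is due to Chen \cite{Che}. The way in which
monotonicity removes the negative discrepancy goes back to \cite{HT,RS}. Step
(3) uses Allard's strong constancy lemma \cite{All2}, as in \cite{FI}; for
slicing proofs of integrality see also \cite{PS,DP}. The final passage to
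Brakke's inequality follows \cite{Ilm,Sat,MT}.

Section~\ref{sec:2} states the results. Section~\ref{sec:3} contains three basic
estimates, and Sections~\ref{sec:4}, \ref{sec:5} and \ref{sec:6} carry out the
three steps. We return to the flow in Section~\ref{sec:7}. The constancy lemma is
proved in the Appendix.

\section{Preliminaries and main results}\label{sec:2}

\subsection{Basic notation}
The open ball in $\R^n$ with center $x$ and radius $r$ is $B_r(x)$, and
$B_r:=B_r(0)$. Lebesgue and Hausdorff measure are $\mathcal L^k$ and
$\mathcal H^k$. We put $\R^+:=[0,\infty)$ and $s^\pm:=\max\{\pm s,0\}$. For
matrices, $X\cdot Y:=\sum_{j,l}X_{jl}Y_{jl}$. A hyperplane through the origin is
identified with the orthogonal projection onto it. Measures on $\Ob$ are regarded
as measures on $\R^n$.

\subsection{Varifolds and classical tools}\label{ss:var}
Our terminology is that of \cite{All,Sim}. A varifold $V$ is a Radon measure on
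pairs $(x,S)$, where $x\in\R^n$ and $S$ is a hyperplane. Its weight $\|V\|$ is its
marginal in $x$, and its first variation is
\[
\delta V(g):=\int\nabla g(x)\cdot S\,dV(x,S),\qquad g\in C_c^1(\R^n;\R^n).
\]
It is rectifiable if $\|V\|=\theta\Hd\lfloor_M$ for a countably
$(n-1)$-rectifiable set $M$ and $S=\operatorname{Tan}_xM$ for $V$-a.e.\ $(x,S)$.
In that case $V$ is determined by $\|V\|$, which is also called rectifiable, and
at $\|V\|$-a.e.\ $x$ the blow-ups of $V$ converge to $\operatorname{Tan}_xM$ with
constant multiplicity $\theta(x)\in(0,\infty)$. If $\theta\in\N$ a.e., $V$ is
integral.

We use the following three theorems.
\begin{itemize}
\item[(B)] (Besicovitch; \cite[Chapter 2]{Mat}.) Let $\mu,\lambda$ be finite
Radon measures on $\R^n$. For $\beta>0$, the set of $x$ with
$\beta\lambda(B_r(x))>\mu(B_r(x))$ for some $r\in(0,1]$ has $\mu$-measure at most
$C(n)\beta\lambda(\R^n)$. As $r\to0$, the ratio $\lambda(B_r(x))/\mu(B_r(x))$
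converges $\mu$-a.e.\ to the Radon--Nikodym derivative $d\lambda/d\mu<\infty$.
\item[(A)] (Allard; \cite[5.5]{All}, \cite[\S42]{Sim}.) If $\|\delta V\|$ is
locally finite and
\[
\liminf_{r\to0}r^{1-n}\|V\|(B_r(x))>0\quad\text{for $\|V\|$-a.e.\ }x,
\]
then $V$ is rectifiable.
\item[(CZ)] (Calder\'on--Zygmund; \cite[Chapter II]{Ste}.) Let $\Gamma$ be the
fundamental solution of $\Delta$ in $\R^m$, $m\ge1$. For $v\in C_c^\infty(\R^m)$
and $s>0$,
\[
\mathcal L^m(\{|\nabla^2(\Gamma*v)|>s\})\le C(m)s^{-1}\|v\|_{L^1}.
\]
\end{itemize}

\subsection{Setting of the problem}
Let $n\ge2$ and let $\Omega\subset\R^n$ be any bounded domain with smooth
boundary. The hypotheses on the potential are those of \cite{MT}:
$W\in C^3(\R)$, $W\ge0$, $W(\pm1)=0$, and there are $\gamma\in(-1,1)$,
$\alpha\in(0,1)$ and $\kappa>0$ with
\begin{equation}\label{W}
(\gamma-s)W'(s)>0\ \text{ if }|s|<1,\ s\ne\gamma,\qquad
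W''(s)\ge\kappa\ \text{ if }\alpha\le|s|\le1.
\end{equation}
Put $F:=\sqrt{2W}$ and $\sigma:=\int_{-1}^1F\,ds$. On $[-1,1]$ we have
\begin{equation}\label{F}
c(1-|s|)\le F(s)\le C(1-|s|),\qquad |W'(s)|\le CF(s)
\end{equation}
with positive constants depending on $W$. In particular $F$ is Lipschitz there.

To a function $u$ on $\Omega$ and a number $\e>0$ we associate the energy
density, the discrepancy and the chemical potential
\[
e:=\frac\e2|\nabla u|^2+\frac{W(u)}\e,\qquad
\xi:=\frac\e2|\nabla u|^2-\frac{W(u)}\e,\qquad
f:=-\e\Delta u+\frac{W'(u)}\e.
\]
All three are set equal to zero outside $\Ob$.

Let $\e_i\to0$, and let $u_0^{\e_i}\in W^{1,2}(\Omega)$ satisfy
\begin{equation}\label{init}
\|u_0^{\e_i}\|_{L^\infty(\Omega)}\le1,\qquad \mu_0^{\e_i}(\Omega)\le c_1.
\end{equation}
By standard parabolic theory, \eqref{AC} has a unique solution
$u=u^{\e_i}\in C([0,\infty);W^{1,2}(\Omega))$ with $|u|\le1$. It is classical for
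$t>0$, with $u(\cdot,t)\in C^3(\Ob)$. Since $f=-\e\partial_tu$, an integration by
parts gives
\begin{equation}\label{local}
\int\phi\,d\mu_t^\e\Big|_{t=t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int_\Omega\Big(-\phi\frac{f^2}\e+f\nabla u\cdot\nabla\phi
+e\,\partial_t\phi\Big)dx\,dt
\end{equation}
for $\phi\in C^1(\Ob\times[0,\infty))$ and $0\le t_1<t_2$. With $\phi=1$ we get
\begin{equation}\label{energy}
\sup_{t\ge0}\mu_t^\e(\Omega)\le c_1,\qquad
\int_0^\infty\!\!\int_\Omega\frac{f^2}\e\,dx\,dt\le c_1.
\end{equation}

\subsection{Main results}
Theorems~\ref{th:1}, \ref{th:2}, \ref{th:3} and \ref{th:4} are stated in the
setting above. They contain Theorems 2.1, 2.3, 2.5 and 2.6 of \cite{MT}, where
$\Omega$ is strictly convex and integrality is asserted inside $\Omega$.

\begin{theorem}\label{th:1}
There are Radon measures $\mu_t$ on $\Ob$ and a subsequence, independent of $t$,
along which $\mu_t^{\e_i}\rightharpoonup\mu_t$ for every $t\ge0$. For almost
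every $t$ the measure $\mu_t$ is rectifiable.
\end{theorem}

\begin{definition}
If $\mu_t$ is rectifiable, $V_t$ is the rectifiable varifold with weight $\mu_t$.
At the remaining times $V_t$ is any varifold with this weight. If $V$ is a
varifold in $\Ob$ and $\|\delta V\|(\Ob)<\infty$, the tangential part of
$\delta V$ on the boundary is
\[
\delta V\lfloor_{\partial\Omega}^\top(g)
:=\delta V\lfloor_{\partial\Omega}\big(g-(g\cdot\nu)\nu\big),
\qquad g\in C(\partial\Omega;\R^n).
\]
\end{definition}

\begin{theorem}\label{th:2}
For almost every $t$, the varifold $\sigma^{-1}V_t$ is integral in $\Ob$.
Moreover $\int_0^{t_0}\|\delta V_t\|(\Ob)\,dt<\infty$ for every $t_0<\infty$.
\end{theorem}

\begin{theorem}\label{th:3}
For almost every $t$ there is $h_b=h_b(t)\in L^2(\|V_t\|;\R^n)$ with
\[
\delta V_t\lfloor_{\partial\Omega}^\top+\delta V_t\lfloor_\Omega=-h_b\|V_t\|,
\]
and $\int_0^\infty\int_{\Ob}|h_b|^2\,d\|V_t\|\,dt\le c_1$.
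\end{theorem}

\begin{theorem}\label{th:4}
Let $\phi\in C^1(\Ob\times[0,\infty);\R^+)$ satisfy $\nabla\phi\cdot\nu=0$ on
$\partial\Omega$. Whenever $0\le t_1<t_2<\infty$,
\begin{equation}\label{brakke}
\int_{\Ob}\phi\,d\|V_t\|\Big|_{t=t_1}^{t_2}
\le\int_{t_1}^{t_2}\!\!\int_{\Ob}
\big(-\phi|h_b|^2+\nabla\phi\cdot h_b+\partial_t\phi\big)\,d\|V_t\|\,dt.
\end{equation}
\end{theorem}

These will follow from a statement in which time does not appear. Fix
$\Lambda<\infty$, and call a pair $(u,\e)$ \emph{admissible} if $0<\e<1$,
$u\in C^3(\Ob)$, and
\[
|u|\le1,\qquad \nabla u\cdot\nu=0\ \text{ on }\partial\Omega,\qquad
\int_\Omega\Big(e+\frac{f^2}\e\Big)dx\le\Lambda.
\]
Let $a:=\nabla u/|\nabla u|$, with $a$ a fixed unit vector where $\nabla u=0$.
The measure and the varifold of the pair are
\[
\mu^\e:=e\,\mathcal L^n,\qquad
V^\e(\varphi):=\int_\Omega\varphi(x,I-a\otimes a)\,e\,dx.
\]
For a sequence of pairs $(u_i,\e_i)$ we write $e_i$, $\xi_i$, $\mu_i$, $V_i$, and
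so on.

\begin{theorem}\label{th:static}
Let $(u_i,\e_i)$ be admissible, with $\e_i\to0$ and $\mu_i\rightharpoonup\mu$.
Then $\xi_i\to0$ in $L^1(\Omega)$, and $V_i$ converges to a varifold $V$ such
that $\|V\|=\mu$ and $\sigma^{-1}V$ is integral.
\end{theorem}

\section{Estimates at a fixed time}\label{sec:3}

In Sections~\ref{sec:3}--\ref{sec:6}, $(u,\e)$ is admissible. Unless otherwise
indicated, $c$ and $C$ are positive constants depending only on $\Omega$, $W$ and
$\Lambda$. Fix a smooth extension $N$ of $\nu$ to $\Ob$. Since
$\e|\nabla u|^2=e+\xi$, the stress tensor can be written in two ways:
\begin{equation}\label{T}
T:=eI-\e\nabla u\otimes\nabla u=e(I-a\otimes a)-\xi\,a\otimes a.
\end{equation}
It satisfies $|T|\le C(n)e$ and $\dv T=f\nabla u$ in $\Omega$, and $T\nu=e\nu$ on
$\partial\Omega$.

\begin{lemma}\label{lem:stress}
For $g\in C^1(\Ob;\R^n)$,
\begin{equation}\label{stress}
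\int_\Omega T\cdot\nabla g\,dx=-\int_\Omega f\nabla u\cdot g\,dx
+\int_{\partial\Omega}e\,g\cdot\nu\,d\Hd.
\end{equation}
Moreover
\begin{equation}\label{bdry}
\int_\Omega|f||\nabla u|\,dx+\int_{\partial\Omega}e\,d\Hd
\le C(\Omega)\int_\Omega\Big(e+\frac{f^2}\e\Big)dx.
\end{equation}
\end{lemma}

\begin{proof}
The identity is the divergence theorem. For \eqref{bdry}, note that
$|f||\nabla u|\le e+f^2/\e$ and take $g=N$.
\end{proof}

The field $Y:=\nabla^2u\,\nabla u-\Delta u\,\nabla u$ satisfies
\begin{equation}\label{Y}
\dv Y=|\nabla^2u|^2-(\Delta u)^2\ \text{ in }\Omega,\qquad
|Y\cdot\nu|\le C|\nabla u|^2\ \text{ on }\partial\Omega.
\end{equation}
To see the second relation, differentiate $\nabla u\cdot N=0$ along the tangent
vector $\nabla u$. This gives $Y\cdot\nu=-\nabla N\cdot(\nabla u\otimes\nabla u)$.

\begin{lemma}\label{lem:hess}
We have $\int_\Omega\e^3|\nabla^2u|^2\,dx\le C$.
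\end{lemma}

\begin{proof}
By \eqref{F}, $\e^3(\Delta u)^2=\e(W'(u)/\e-f)^2\le Ce+2f^2/\e$. Integrate
$\e^3\dv Y$ over $\Omega$ and use \eqref{Y} and \eqref{bdry}.
\end{proof}

The next lemma says that little energy lies near the wells; compare
\cite[Proposition 5.1]{HT}.

\begin{lemma}\label{lem:well}
If $0<\beta<\beta_0:=\min\{1-\alpha,(1-|\gamma|)/4\}$, then
$\mu^\e(\{|u|>1-\beta\})\le C\beta$.
\end{lemma}

\begin{proof}
Let $\psi(s):=(\gamma-s)\min\{1-|s|,\beta\}$. Then $|\psi|\le2\beta$ and
$\psi W'\ge0$ on $[-1,1]$. For $|s|<1-\beta$ we have $\psi'=-\beta$. For
$|s|>1-\beta$ we have $\psi'\ge c$ and, by \eqref{W}, $\psi W'\ge cW$. Therefore
\begin{align*}
2\beta\int_\Omega|f|\,dx\ge\int_\Omega f\psi(u)\,dx
&=\int_\Omega\Big(\e\psi'(u)|\nabla u|^2+\frac{\psi(u)W'(u)}\e\Big)dx\\
&\ge c\,\mu^\e(\{|u|>1-\beta\})-2\beta\Lambda.
\end{align*}
Since $\int_\Omega f^2\,dx\le\Lambda$, the left side is at most $C\beta$.
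\end{proof}

\section{Estimate on $\xi$ from above}\label{sec:4}

\begin{proposition}\label{prop:plus}
We have $\int_\Omega\xi^+\,dx\le C\e^{1/3}$.
\end{proposition}

On $\{\nabla u\ne0\}$ put $Z:=Y/|\nabla u|^2$. The proof uses three pointwise
relations for this field.

\begin{lemma}\label{lem:Z}
On $\{\nabla u\ne0\}$,
\[
\dv a=-Z\cdot a,\qquad \nabla\xi=\e|\nabla u|^2Z-f\nabla u,\qquad
\dv Z\ge-|Z|^2.
\]
\end{lemma}

\begin{proof}
The first two follow by differentiating $a$ and $\xi$ and substituting
$W'(u)/\e=\e\Delta u+f$. For the third, use
$\nabla^2u\,\nabla u=Y+\Delta u\,\nabla u$ twice:
\begin{align*}
|\nabla u|^2\dv Y&\ge|\nabla^2u\,\nabla u|^2-(\Delta u)^2|\nabla u|^2
=|Y|^2+2\Delta u\,Y\cdot\nabla u,\\
Y\cdot\nabla|\nabla u|^2&=2|Y|^2+2\Delta u\,Y\cdot\nabla u.
\end{align*}
The difference of the left sides is $|\nabla u|^4\dv Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plus}]
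For $\delta>0$ let $\eta:=(\xi-\delta)^+$ and $U:=\{\eta>0\}$. We have
$0\le\eta\le\frac\e2|\nabla u|^2$, and $\nabla u\ne0$ on the support of $\eta$.
Thus $\eta Z$ and $u\eta a$ are Lipschitz fields on $\Ob$, and their divergences
vanish a.e.\ outside $U$. By Lemma~\ref{lem:Z}, in $U$,
\[
\dv(\eta Z)\ge(\e|\nabla u|^2-\eta)|Z|^2-|f||\nabla u||Z|
\ge\frac\e4|\nabla u|^2|Z|^2-\frac{f^2}\e.
\]
On $\partial\Omega$ we have $|\eta Z\cdot\nu|\le Ce$ by \eqref{Y}. Integrating
and using \eqref{bdry}, we obtain
\begin{equation}\label{Zbound}
\int_U\e|\nabla u|^2|Z|^2\,dx\le C.
\end{equation}
Next, again in $U$,
\[
\dv(u\eta a)=\eta|\nabla u|+u\big((\e|\nabla u|^2-\eta)Z\cdot a-f|\nabla u|\big),
\]
and $u\eta a$ is tangent to $\partial\Omega$. Since $|u|\le1$, the
Cauchy--Schwarz inequality, \eqref{Zbound} and \eqref{bdry} give
\[
\int_\Omega\eta|\nabla u|\,dx
\le\int_U\big(\e|\nabla u|^2|Z|+|f||\nabla u|\big)\,dx\le C.
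\]
But $|\nabla u|\ge(2\eta/\e)^{1/2}$, so $\int_\Omega\eta^{3/2}\,dx\le C\e^{1/2}$.
Let $\delta\to0$ and apply H\"older's inequality.
\end{proof}

\section{Vanishing of the discrepancy}\label{sec:5}

We collect all error terms in one measure,
\begin{equation}\label{lambda}
\lambda^\e:=\big(e+|f||\nabla u|+\e^3|\nabla^2u|^2+\e^{-1/3}\xi^+\big)
\mathcal L^n\lfloor_\Omega+e\,\Hd\lfloor_{\partial\Omega}.
\end{equation}
Lemmas~\ref{lem:stress} and \ref{lem:hess} and Proposition~\ref{prop:plus} show
that $\lambda^\e(\R^n)\le C$. The balls in this section are balls of $\R^n$, and
they may cross $\partial\Omega$.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $x\in\Omega$ and $m(r):=\mu^\e(B_r(x))$. For a.e.\ $r>0$,
\begin{align}
rm'(r)&\ge n\,m(r)-C\frac r\e\lambda^\e(B_r(x)),\label{mono1}\\
rm'(r)&\ge(n-1)m(r)+\int_{B_r(x)}\xi^-\,dy-(r+\e^{1/3})\lambda^\e(B_r(x)).
\label{mono2}
\end{align}
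\end{lemma}

\begin{proof}
Let $S$ be either $eI$ or $T$. Then $S\le eI$ as quadratic forms, and
$S\nu=e\nu$ on $\partial\Omega$. For a.e.\ $r$, the sphere $\partial B_r(x)$ is
transverse to $\partial\Omega$ and $m'(r)=\int_{\Omega\cap\partial B_r(x)}e\,d\Hd$.
The divergence theorem for the field $y\mapsto S(y)(y-x)$ then gives
\[
\int_{\Omega\cap B_r(x)}\tr S\,dy\le rm'(r)+r\int_{\Omega\cap B_r(x)}|\dv S|\,dy
+r\int_{\partial\Omega\cap B_r(x)}e\,d\Hd.
\]
For $S=eI$ we have $\tr S=ne$ and, by \eqref{F},
\[
\e|\dv S|\le\e^2|\nabla^2u||\nabla u|+|W'(u)||\nabla u|
\le C(e+\e^3|\nabla^2u|^2).
\]
For $S=T$ we have $\tr S=(n-1)e+\xi^--\xi^+$ and $\dv S=f\nabla u$.
\end{proof}

\begin{lemma}\label{lem:good}
For $0<\beta<\beta_0$ there is a set $K\subset\Omega$ with
$\mu^\e(\Omega\setminus K)\le C\beta$ such that every $x\in K$ satisfies
\begin{gather}
\mu^\e(B_r(x))\ge c_\beta r^{n-1}\quad\text{for }\e\le r\le1,\label{lower}\\
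\int_\e^1\frac{\int_{B_r(x)}\xi^-\,dy}{\mu^\e(B_r(x))}\,\frac{dr}r\le C_\beta.
\label{dini}
\end{gather}
The positive constants $c_\beta$, $C_\beta$ depend only on
$\beta,\Omega,W,\Lambda$.
\end{lemma}

\begin{proof}
Let $K$ be the set of $x\in\Omega$ such that
\[
|u(x)|\le1-\beta,\qquad
\beta\lambda^\e(B_r(x))\le\mu^\e(B_r(x))\ \text{ for all }r\in(0,1].
\]
By Lemma~\ref{lem:well} and (B), $\mu^\e(\Omega\setminus K)\le C\beta$. Fix
$x\in K$. Then $e(x)\ge c\beta^2/\e$, so the Lipschitz function $m$ is positive
for $r>0$. By \eqref{mono1}, $(\log(r^{-n}m))'\ge-C/(\beta\e)$. Integration over
$(0,\e)$ gives
\[
\e^{1-n}m(\e)\ge\exp(-C/\beta)\,\mathcal L^n(B_1)\,\e\,e(x)\ge c_\beta.
\]
By \eqref{mono2},
\[
\big(\log(r^{1-n}m)\big)'\ge\frac{\int_{B_r(x)}\xi^-\,dy}{r\,m(r)}
-\frac1\beta\Big(1+\frac{\e^{1/3}}r\Big).
\]
The last term has integral at most $C/\beta$ over $(\e,1)$, because
$\e^{1/3}\log(1/\e)$ is bounded. Integrating over $(\e,r)$ gives \eqref{lower},
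with a smaller $c_\beta$. Integrating over $(\e,1)$ and using $m(1)\le\Lambda$
gives \eqref{dini}.
\end{proof}

\begin{proposition}\label{prop:rect}
In the situation of Theorem~\ref{th:static}, $\xi_i\to0$ in $L^1(\Omega)$, and
$V_i$ converges to a rectifiable varifold $V$ with $\|V\|=\mu$. For
$g\in C^1(\Ob;\R^n)$,
\begin{equation}\label{firstvar}
\delta V(g)=\lim_{i\to\infty}\Big(-\int_\Omega f_i\nabla u_i\cdot g\,dx
+\int_{\partial\Omega}e_i\,g\cdot\nu\,d\Hd\Big).
\end{equation}
\end{proposition}

\begin{proof}
A rectifiable varifold is determined by its weight, so we are free to pass to
subsequences. We may assume that $V_i\rightharpoonup V$ and
$\xi_i^-\mathcal L^n\rightharpoonup\zeta$. Then $\|V\|=\mu$ and $\zeta\le\mu$.

Fix $\beta$, let $K_i$ be the sets of Lemma~\ref{lem:good}, and put
$K_\infty:=\bigcap_j\overline{\bigcup_{i\ge j}K_i}$. A bounded open set $O$ whose
closure misses $K_\infty$ meets only finitely many $K_i$. Thus
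$\mu(O)\le\liminf\mu_i(O)\le C\beta$, and hence
$\mu(\R^n\setminus K_\infty)\le C\beta$.

Let $x\in K_\infty$. Along a subsequence there are $x_i\in K_i$ with $x_i\to x$.
For all but countably many $r$ we have $\mu(\partial B_r(x))=0$, and therefore
\[
\mu_i(B_r(x_i))\to\mu(B_r(x)),\qquad
\int_{B_r(x_i)}\xi_i^-\,dy\to\zeta(B_r(x)).
\]
So \eqref{lower}, \eqref{dini} and Fatou's lemma yield
\[
\mu(B_r(x))\ge c_\beta r^{n-1}\ \ (0<r\le1),\qquad
\int_0^1\frac{\zeta(B_r(x))}{\mu(B_r(x))}\,\frac{dr}r<\infty.
\]
By (B), the second inequality forces $d\zeta/d\mu=0$ at $\mu$-a.e.\ point of
$K_\infty$. Since $\beta$ is arbitrarily small, $\zeta=0$ and $\mu$ has positive
lower density $\mu$-a.e. Together with Proposition~\ref{prop:plus}, this gives
$\xi_i\to0$ in $L^1(\Omega)$.

Now \eqref{firstvar} follows from \eqref{T} and \eqref{stress}. By \eqref{bdry},
$\|\delta V\|(\R^n)<\infty$. Hence $V$ is rectifiable by (A).
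\end{proof}

\section{Integrality}\label{sec:6}

The following proposition completes the proof of Theorem~\ref{th:static}.

\begin{proposition}\label{prop:int}
The multiplicity of $V$ belongs to $\sigma\N$ at $\mu$-a.e.\ point of $\Ob$.
\end{proposition}

We first prove an inequality in one variable. If $\e|w'|=F(w)$, then $(w,\e w')$
lies on the closed curve formed by the two heteroclinic orbits, and each passage
from one well to the other costs energy $\sigma$. So the energy modulo $\sigma$
should be an angle on this curve.

\begin{lemma}\label{lem:1d}
Let $w\in C^2([z_0,z_1];[-1,1])$, $\e>0$ and $0<\delta\le1$. Put
\[
E:=\int_{z_0}^{z_1}\Big(\frac\e2|w'|^2+\frac{W(w)}\e\Big)dz,\qquad
d:=\Big|\frac\e2|w'|^2-\frac{W(w)}\e\Big|.
\]
Then, with $C$ depending only on $W$,
\[
\dist(E,\sigma\Z)\le C\Big(W(w(z_0))+W(w(z_1))
+\int_{z_0}^{z_1}\Big(\frac d\delta+\delta\e^3|w''|^2\Big)dz\Big).
\]
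\end{lemma}

\begin{proof}
Let $Q(z):=\int_{z_0}^zF(w)|w'|$. Since $(\e|w'|-F(w))^2\le2\e d$, we have
$0\le E-Q(z_1)\le\int d$. It therefore suffices to estimate
$\dist(Q(z_1),\sigma\Z)$. Define
\[
\tau(s):=\frac{2\pi}\sigma\int_{-1}^sF,\qquad q(s):=\frac{\sin\tau(s)}{F(s)},
\qquad q(\pm1):=0.
\]
As $\tau(-1)=0$ and $\tau(1)=2\pi$, \eqref{F} gives
$|\cos\tau-1|+|\sin\tau|\le CF^2$. Hence $|q|\le CF$, and
$q'=\frac{2\pi}\sigma\cos\tau-F'F^{-2}\sin\tau$ is bounded. Let $p$ be $2\e w'$
truncated to the interval $[-F(w),F(w)]$, and put
\[
\Phi:=\cos\tau(w)+\im\,q(w)\,p.
\]
This complex function is Lipschitz, with $|\Phi|\le1$ and $|\Phi-1|\le CW(w)$. We
claim that almost everywhere
\begin{equation}\label{phase}
\Big|\Phi'-\frac{2\pi\im}\sigma Q'\Phi\Big|
\le C\Big(\frac d\delta+\delta\e^3|w''|^2\Big).
\end{equation}
On the open set $\{2\e|w'|>F(w)\}$ we have $\Phi=\exp(\pm\im\tau(w))$, where the
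sign is that of $w'$. There the left side vanishes. On the complement we have
$p=2\e w'$ and $d\ge3F(w)^2/(8\e)$. Almost everywhere on that set the left side
is at most
\[
C\big(F(w)|w'|+\e|w'|^2+\e F(w)|w''|\big)\le C\big(d+d^{1/2}\e^{3/2}|w''|\big),
\]
which proves \eqref{phase}.

The left side of \eqref{phase} is the modulus of the derivative of
$\Phi\exp(-2\pi\im Q/\sigma)$. Integrate it, and use $|\Phi-1|\le CW(w)$ at the
two endpoints. This bounds $|\exp(-2\pi\im Q(z_1)/\sigma)-1|$ by the right side of
the asserted inequality. That quantity is at least
$\frac4\sigma\dist(Q(z_1),\sigma\Z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:int}]
We may assume that the measures \eqref{lambda} converge,
$\lambda_i\rightharpoonup\lambda$. At $\mu$-a.e.\ point $x_0$, the blow-ups of $V$
converge to a hyperplane $P$ with multiplicity $\theta\in(0,\infty)$, and by (B)
we have $\limsup_{r\to0}r^{1-n}\lambda(B_r(x_0))<\infty$. Fix such a point. Choose
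coordinates $x=(y,z)\in\R^{n-1}\times\R$ with $x_0=0$ and $P=\{z=0\}$. Let
$D\subset\R^{n-1}$ be the open unit ball. Constants may now depend on $x_0$.

\emph{Step 1. Rescaling.} Replace $u_i$ by $u_i(r\,\cdot)$ on $r^{-1}\Omega$, and
$\e_i$ by $\e_i/r$. The integrals of $e$, $|\xi|$ and $\e^3|\nabla^2u|^2$ over
corresponding sets are multiplied by $r^{1-n}$. The integral of $|f||\nabla u|$
and the boundary integral of $e$ are multiplied by $r^{2-n}$. Take $r_k\to0$, and
then $i_k$ sufficiently large. By Proposition~\ref{prop:rect} we obtain rescaled
pairs, denoted by $(u_k,\e_k)$, on domains $\Omega_k$, such that $\e_k\to0$,
$\|\xi_k\|_{L^1}\to0$, the varifolds converge to $P$ with multiplicity $\theta$,
and
\[
\int_{\Omega_k\cap B_2}\big(e_k+|f_k||\nabla u_k|+\e_k^3|\nabla^2u_k|^2\big)dx
+\int_{\partial\Omega_k\cap B_2}e_k\,d\Hd\le C.
\]
By Fubini's and Sard's theorems there is $\ell_k\in(\frac12,1)$ such that the
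planes $\{z=\pm\ell_k\}$ are transverse to $\partial\Omega_k$ and
$\int_De_k(y,\pm\ell_k)\,dy\le C$. Put
\[
G_k:=\Omega_k\cap\big(D\times(-\ell_k,\ell_k)\big),\qquad
\Sigma_k:=\partial G_k\cap(D\times\R).
\]
Then
\begin{equation}\label{small}
\int_{\Sigma_k}e_k\,d\Hd\le C,\qquad
\int_{G_k}\big(|\xi_k|+\e_k|\nabla_yu_k|^2\big)dx\to0.
\end{equation}
The limit holds because $\e_k|\nabla_yu_k|^2\le2(1-a_{k,n}^2)e_k$, where $a_{k,n}$
is the last component of $a_k$, and $1-a_n^2$ is a continuous function of the
hyperplane $I-a\otimes a$ which vanishes at $P$.

\emph{Step 2. The energy on vertical lines converges in measure.} For $y\in D$
let
\[
\rho_k(y):=\int_{-\ell_k}^{\ell_k}e_k\,dz,\qquad
X_k(y):=\int_{\{z:\,(y,z)\in G_k\}}\e_k\nabla_yu_k\otimes\nabla_yu_k\,dz.
\]
The functions $\rho_k$ are bounded in $L^1(D)$ and converge to the constant
$\theta$ as distributions. By \eqref{small}, $X_k\to0$ in $L^1(D)$. For
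$g\in C_c^1(D;\R^{n-1})$, apply the divergence theorem on $G_k$ to $T_k$ times
the field $(g(y),0)$. This gives
\begin{align*}
\Big|\int_D(\rho_k\dv g-X_k\cdot\nabla g)\,dy\Big|
&\le\sup|g|\Big(\int_{G_k}|f_k||\nabla u_k|\,dx+\int_{\Sigma_k}|T_k|\,d\Hd\Big)\\
&\le C\sup|g|.
\end{align*}
By Lemma~\ref{lem:const}, $\rho_k\to\theta$ in measure on compact subsets of $D$.

\emph{Step 3. The energy on vertical lines is almost quantized.} For each
$y\in D$, the vertical line through $y$ meets $G_k$ in countably many intervals
with endpoints on $\Sigma_k$. Apply Lemma~\ref{lem:1d} to $w=u_k(y,\cdot)$ on each
of them, add the results, and integrate in $y$. Here we use that
$\dist(\cdot,\sigma\Z)$ is subadditive and $1$-Lipschitz. The energy density and
the discrepancy of $w$ differ from $e_k$ and $\xi_k$ by
$\frac{\e_k}2|\nabla_yu_k|^2$. The endpoint terms are handled by the area formula
for the projection of $\Sigma_k$ to $D$, which is $1$-Lipschitz. We obtain
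\[
\int_D\dist(\rho_k,\sigma\Z)\,dy\le C\int_{\Sigma_k}W(u_k)\,d\Hd
+\frac C\delta\int_{G_k}\big(|\xi_k|+\e_k|\nabla_yu_k|^2\big)dx+C\delta.
\]
Since $W(u_k)\le\e_ke_k$, the first two terms on the right tend to zero by
\eqref{small}. As $\delta$ is arbitrary, $\dist(\rho_k,\sigma\Z)\to0$ in $L^1(D)$.
With Step 2 this gives $\theta\in\sigma\Z$, and we know that $\theta>0$.
\end{proof}

\section{Proof of main theorems}\label{sec:7}

We first identify the first variation of the limit at a fixed time.

\begin{proposition}\label{prop:h}
In the situation of Theorem~\ref{th:static},
\begin{equation}\label{total}
\|\delta V\|(\Ob)\le C(\Omega)\liminf_{i\to\infty}
\int_\Omega\Big(e_i+\frac{f_i^2}{\e_i}\Big)dx,
\end{equation}
and $\delta V\lfloor_{\partial\Omega}^\top+\delta V\lfloor_\Omega=-h_b\mu$ for
some $h_b\in L^2(\mu;\R^n)$. If $\phi\in C^1(\Ob;\R^+)$ and $\nabla\phi\cdot\nu=0$
on $\partial\Omega$, then
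\begin{equation}\label{lsc}
\int_{\Ob}\big(\phi|h_b|^2-\nabla\phi\cdot h_b\big)d\mu\le\liminf_{i\to\infty}
\int_\Omega\Big(\phi\frac{f_i^2}{\e_i}-f_i\nabla u_i\cdot\nabla\phi\Big)dx.
\end{equation}
\end{proposition}

\begin{proof}
The bound \eqref{total} follows from \eqref{firstvar} and \eqref{bdry}. Since
$h_b$, if it exists, is determined by $V$, we may fix $\phi$ and pass to a
subsequence which realizes the lower limit in \eqref{lsc}. By \eqref{bdry} we may
also assume that
\[
f_i\nabla u_i\,\mathcal L^n\lfloor_\Omega\rightharpoonup H,\qquad
e_i\Hd\lfloor_{\partial\Omega}\rightharpoonup\mu_\partial.
\]
Since $\e_i|\nabla u_i|^2\mathcal L^n\lfloor_\Omega\rightharpoonup\mu$, the
Cauchy--Schwarz inequality gives, for continuous $g$ and continuous $\psi\ge0$,
\[
|H(\psi g)|^2\le\int\psi|g|^2\,d\mu\;\liminf_{i\to\infty}
\int_\Omega\psi\frac{f_i^2}{\e_i}\,dx.
\]
Taking $\psi=1$ shows that $H=h\mu$ with $h\in L^2(\mu;\R^n)$. Taking $\psi=\phi$
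and letting $g\to h$ in $L^2(\mu)$ shows that
$\int\phi|h|^2\,d\mu\le\liminf\int_\Omega\phi f_i^2/\e_i\,dx$. Thus \eqref{lsc}
holds with $h$ in place of $h_b$.

By \eqref{firstvar}, $\delta V=-h\mu+\nu\mu_\partial$. The required field is
therefore $h_b:=h$ in $\Omega$ and $h_b:=h-(h\cdot\nu)\nu$ on $\partial\Omega$.
Since $|h_b|\le|h|$ and $\nabla\phi\cdot h_b=\nabla\phi\cdot h$, we obtain
\eqref{lsc}.
\end{proof}

From now on $u_i:=u^{\e_i}$ is the solution of \eqref{AC}.

\begin{proof}[Proof of Theorems~\ref{th:1}, \ref{th:2} and \ref{th:3}]
Let $\phi\in C^1(\Ob)$. By \eqref{local} and \eqref{energy}, the functions
$t\mapsto\int\phi\,d\mu_t^{\e_i}$ are uniformly bounded and have uniformly bounded
variation on bounded intervals. Apply Helly's selection theorem and a diagonal
argument to a countable family of such $\phi$ which is dense in $C(\Ob)$. This
gives a subsequence with $\mu_t^{\e_i}\rightharpoonup\mu_t$ for every $t\ge0$.
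Along this subsequence put
\[
L(t):=\liminf_{i\to\infty}\int_\Omega\frac{f_i(x,t)^2}{\e_i}\,dx.
\]
By Fatou's lemma and \eqref{energy}, $\int_0^\infty L\,dt\le c_1$.

Let $t>0$ and $L(t)<\infty$. Along a further subsequence which realizes $L(t)$,
the pairs $(u_i(\cdot,t),\e_i)$ are admissible with $\Lambda=c_1+L(t)+1$. By
Theorem~\ref{th:static}, $\mu_t$ is rectifiable and $\sigma^{-1}V_t$ is integral.
Proposition~\ref{prop:h}, with $\phi=1$, provides $h_b(t)$ and the bounds
\[
\|\delta V_t\|(\Ob)\le C(\Omega)(c_1+L(t)),\qquad
\int_{\Ob}|h_b(t)|^2\,d\mu_t\le L(t).
\]
It remains to integrate in $t$. The integrands are measurable: $t\mapsto\mu_t$ is
a pointwise limit of weakly continuous maps, the tangent planes are limits of
blow-ups of $\mu_t$ along the radii $1/j$, and $h_b$ is obtained from $\delta V_t$
by differentiation of measures along the same radii.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:4}]
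By Theorem~\ref{th:3} it is enough to prove \eqref{brakke} for $\phi+\delta$ and
let $\delta\to0$. So we assume $\phi\ge\delta>0$. For $t\in[t_1,t_2]$, Young's
inequality gives
\[
J_i(t):=\int_\Omega\Big(\phi\frac{f_i^2}{\e_i}-f_i\nabla u_i\cdot\nabla\phi\Big)dx
\ge\frac\delta2\int_\Omega\frac{f_i^2}{\e_i}\,dx
-\frac{c_1}\delta\sup_{\Ob\times[t_1,t_2]}|\nabla\phi|^2.
\]
If $t>0$ and $\liminf J_i(t)<\infty$, a subsequence which realizes this lower
limit is therefore admissible for some $\Lambda$. Its varifolds converge to $V_t$,
and \eqref{lsc} applies. Hence, for a.e.\ $t\in[t_1,t_2]$,
\[
\liminf_{i\to\infty}J_i(t)\ge\int_{\Ob}\big(\phi|h_b|^2-\nabla\phi\cdot h_b\big)
\,d\|V_t\|.
\]
The $J_i$ are uniformly bounded from below, so Fatou's lemma applies to
$\int_{t_1}^{t_2}J_i\,dt$. The other terms of \eqref{local} converge by
Theorem~\ref{th:1} and dominated convergence. Letting $i\to\infty$ in
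\eqref{local} gives \eqref{brakke}.
\end{proof}

\section{Final remarks}

Section~\ref{sec:6} and the Appendix serve only to prove integrality, which in
\cite{MT} is quoted from the interior theory. Every other assertion of the main
theorems follows from Proposition~\ref{prop:rect} and Section~\ref{sec:7}.

Convexity gives $Y\cdot\nu$ a sign, which is what a maximum principle needs. In
the integral estimate of Section~\ref{sec:4} the sign is irrelevant, because the
boundary term is controlled by \eqref{bdry}. That same bound places the endpoints
of most vertical segments near the wells. This is why the multiplicity on
$\partial\Omega$ is a multiple of $\sigma$, and not merely of $\sigma/2$.

We do not address the question, raised in \cite[Section 8]{MT} for strictly convex
domains, of whether $\mu_0(\partial\Omega)=0$ implies $\mu_t(\partial\Omega)=0$
for $t>0$.

\section{Appendix}

We prove the form of Allard's strong constancy lemma \cite{All2} which was used
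in Section~\ref{sec:6}. The argument is that of \cite{DDG}.

\begin{lemma}\label{lem:const}
Let $D\subset\R^m$ be an open ball, $m\ge1$. Let $\rho_k$ be bounded in $L^1(D)$
and converge to a constant $\theta$ as distributions, and let $X_k\to0$ in
$L^1(D;\R^{m\times m})$. Suppose that $\nabla\rho_k-\dv X_k$ are measures with
uniformly bounded total variation. Then $\rho_k\to\theta$ in measure on compact
subsets of $D$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(D)$. Then
$\nabla(\varphi\rho_k)=\dv(\varphi X_k)+R_k$, where the measures $R_k$ are
supported in the support of $\varphi$ and have uniformly bounded total variation.
Take the divergence and convolve with $\Gamma$. This gives
$\varphi\rho_k=v_k+w_k$, where
\[
v_k:=\sum_{j,l}\partial_j\partial_l\Gamma*(\varphi X_k^{jl}),\qquad
w_k:=\sum_j\partial_j\Gamma*R_k^j.
\]
Since $\nabla\Gamma\in L^1_{\rm loc}$, the sequence $w_k$ is precompact in
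$L^1_{\rm loc}$ by the Kolmogorov--Riesz criterion. Since $v_k\to0$ as
distributions, it follows that $w_k\to\varphi\theta$ in $L^1_{\rm loc}$. Finally,
$v_k=\varphi\rho_k-w_k$ is locally integrable, and (CZ), applied to mollifications
of $\varphi X_k$, gives
\[
\mathcal L^m(\{|v_k|>s\})\le Cs^{-1}\|\varphi X_k\|_{L^1}\to0
\quad\text{for every }s>0.\qedhere
\]
\end{proof}

\end{document}
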